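\documentclass[oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}
\usepackage{enumitem}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Almost sure localisation in the BTM with arbitrary traps]{Almost sure localisation in the Bouchaud trap \\ model with arbitrary traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Bouchaud trap model on the integers with no assumption on the trap distribution, and determine the almost sure set of limit points of its ranked probability mass function. This set depends only on whether the tail of the traps is slowly varying and on an index $N$ given by a series test. In particular, the model localises almost surely on a bounded number of sites if and only if the tail is slowly varying and $N$ is finite, and exactly $N+1$ sites are then needed. This proves a conjecture of Croydon and Muirhead, without their regularity assumptions and with the boundary cases resolved. We also answer two of their questions about the most favoured site, and show that two-site localisation in probability characterises slow variation.
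\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Bouchaud trap model}
Let $\sigma=\{\sigma_z\}_{z\in\Z}$ be independent and identically distributed (i.i.d.) random variables with values in $(0,\infty)$, and denote their law by $\bP$. We call $\sigma$ the \textit{trapping landscape} and $\sigma_z$ the \textit{depth} of the site $z$. Given $\sigma$, the Bouchaud trap model (BTM) is the continuous-time Markov chain $\{X_t\}_{t\ge0}$ that jumps from $z$ to each of $z-1$ and $z+1$ at rate $1/(2\sigma_z)$. We write $P^x_\sigma$ for its law when started from $x$, and $P_\sigma:=P_\sigma^0$. The model goes back to the study of ageing in spin glasses \cite{Bouchaud92}; see \cite{BenArous06} for a survey.

Deep traps can make the BTM \textit{localise}, so that a few sites carry nearly all of the law of $X_t$. We ask how many sites this takes, and in what proportions they can share the mass, when the landscape is fixed and $t\to\infty$.

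\subsection{Localisation in the BTM}
\label{sec:history}
Set $L(u):=1/\bP(\sigma_0>u)$. We say that $L$ is \textit{slowly varying} if it is finite and $L(uv)/L(u)\to1$ as $u\to\infty$, for each $v>0$. By a \textit{localisation set} we mean a family of $\sigma$-measurable sets $\Gamma_t\subset\Z$.

For tails of index $\alpha\in(0,1)$, Fontes, Isopi and Newman \cite{FIN99,FIN02} showed that $\sup_zP_\sigma(X_t=z)$ does not tend to zero. Following a prediction of Bertin and Bouchaud \cite{Bertin03}, Muirhead \cite{Muirhead15} proved that for slowly varying $L$ there is a localisation set with $|\Gamma_t|=2$ such that
\begin{equation}
\label{eq:inprob}
P_\sigma(X_t\in\Gamma_t)\to1\quad\text{in $\bP$-probability.}
\end{equation}

The closest results to ours are in two papers of Croydon and Muirhead. The first \cite{CM17} treats almost sure localisation for the BTM on the half-line. It assumes that $L$ is continuous and that $L(uv)/L(u)-1\sim g(u)\log v$ for an eventually decreasing function $g\to0$. With $d:=g\circ L^{-1}$ and
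\begin{equation}
\label{eq:NCM}
N':=\min\Big\{k\ge2:\sum_n\big(d(e^n)\log n\big)^{k-1}<\infty\Big\},
\end{equation}
it shows that $N'$ sites suffice. It also shows that $N'$ sites are needed, provided that $\sum_nd(e^n)^{N'-2}=\infty$ and $\sum_nd(e^n)^{N'-1}(\log n)^{N'}<\infty$. The authors conjecture that one more site is needed on $\Z$, and suggest that the logarithmic factors might be removable.

The second paper \cite{CM16} takes $L(u)=u^\alpha$ with $\alpha\in(0,1]$ on $\Z$, and proves that $\sup_zP_\sigma(X_t=z)$ almost surely has lower limit $0$ and upper limit $1$. It also shows that this supremum tends to zero for traps of finite mean. It asks whether the upper limit is $1$ for every distribution of infinite mean, and whether the lower limit can take every value in $[0,1/3]$. We settle the conjecture and both questions.

\subsection{Our results}
From now on the law of $\sigma_0$ is arbitrary. For integers $j\ge0$ define
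\[
r_j:=\frac{2^j}{\bE[\sigma_0\wedge2^j]}\qquad\text{and}\qquad w_j:=r_j\,\bP(2^j<\sigma_0\le2^{j+1}),
\]
and, with the convention $\min\emptyset=\infty$, let
\begin{equation}
\label{eq:N}
N:=\min\Big\{k\in\{1,2,\ldots\}:\sum_{j\ge0}w_j^k<\infty\Big\}.
\end{equation}
We shall see that $N=1$ exactly when $\bE\sigma_0<\infty$. If $L$ is slowly varying then $r_j\sim L(2^j)$, so that $w_j$ may be replaced in \eqref{eq:N} by
\[
\tilde w_j:=1-L(2^j)/L(2^{j+1}).
\]

Our first result is the sharp almost sure form of \eqref{eq:inprob}.

\begin{theorem}[Almost sure localisation on $N+1$ sites]
\label{thm:sites}
If $L$ is slowly varying and $N<\infty$, there is a localisation set with $|\Gamma_t|=N+1$ such that, as $t\to\infty$,
\[
P_\sigma(X_t\in\Gamma_t)\to1\quad\text{$\bP$-almost surely,}
\]
while every localisation set with $|\Gamma_t|\le N$ has $\liminf_tP_\sigma(X_t\in\Gamma_t)\le N/(N+1)$ almost surely. For all other trap distributions, every localisation set of bounded cardinality has $\liminf_tP_\sigma(X_t\in\Gamma_t)=0$ almost surely.
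\end{theorem}

We deduce this from a description of all the ways in which the mass is divided at large times. Let $\mathbf p(t)=(p_1(t),p_2(t),\ldots)$ list the numbers $P_\sigma(X_t=z)$, $z\in\Z$, in non-increasing order. It belongs to
\[
\nabla_\infty:=\Big\{(p_i)_{i\ge1}:p_1\ge p_2\ge\cdots\ge0,\ \sum_ip_i\le1\Big\},
\]
which is compact in the supremum norm because $p_i\le1/i$. Let $\cL$ be the set of limit points of $\mathbf p(t)$ as $t\to\infty$. For finite $k$ put
\[
\nabla_k:=\{p\in\nabla_\infty:p_{k+1}=0\}\qquad\text{and}\qquad\Delta_k:=\{p\in\nabla_k:p_1+\cdots+p_k=1\}.
\]

\begin{theorem}[Limit points of the mass function]
\label{thm:limit}
For every trap distribution, $\bP$-almost surely,
\[
\cL=\begin{cases}
\Delta_{N+1},&\text{if $N<\infty$ and $L$ is slowly varying,}\\
\nabla_{N-1},&\text{if $N<\infty$ and $L$ is not slowly varying,}\\
\nabla_\infty,&\text{if $N=\infty$.}
\end{cases}
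\]
\end{theorem}

The first coordinate of $\cL$ answers the questions of \cite{CM16}.

\begin{corollary}[The most favoured site]
\label{cor:fav}
For every trap distribution, $\bP$-almost surely,
\begin{align*}
\liminf_{t\to\infty}\,\sup_zP_\sigma(X_t=z)&=\begin{cases}1/(N+1),&\text{if $N<\infty$ and $L$ is slowly varying,}\\0,&\text{otherwise,}\end{cases}\\
\limsup_{t\to\infty}\,\sup_zP_\sigma(X_t=z)&=\begin{cases}1,&\text{if }\bE\sigma_0=\infty,\\0,&\text{if }\bE\sigma_0<\infty.\end{cases}
\end{align*}
\end{corollary}

The same estimates supply the converse of the theorem of \cite{Muirhead15}.

\begin{theorem}[Localisation in probability]
\label{thm:prob}
The following are equivalent: (i) $L$ is slowly varying; (ii) \eqref{eq:inprob} holds for a localisation set with $|\Gamma_t|=2$; (iii) \eqref{eq:inprob} holds for a localisation set of bounded cardinality.
\end{theorem}

They also remove the extra assumptions from the count of sites in \cite{CM17}. The BTM on the half-line $\{0,1,\ldots\}$ is obtained by suppressing the jump from $0$ to $-1$.

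\begin{theorem}[The half-line]
\label{thm:half}
For the BTM on the half-line, Theorem \ref{thm:limit} holds with $\Delta_N$ in place of $\Delta_{N+1}$. In particular, if $L$ is slowly varying and $N<\infty$, then almost sure localisation takes exactly $N$ sites.
\end{theorem}

\begin{remark}
Each of the sets $\Delta_3,\Delta_4,\ldots$ and $\nabla_0,\nabla_1,\ldots,\nabla_\infty$ occurs in Theorem \ref{thm:limit}. In the following examples $u$ is large, $\kappa\in(0,1)$ and $K:=\lfloor1/(1-\kappa)\rfloor$.
\[
\begin{array}{l|c|c}
L(u)&\text{order of }w_j&\cL\\\hline
\log u&j^{-1}&\Delta_3\\
\exp((\log u)^\kappa)&j^{\kappa-1}&\Delta_{K+2}\\
\exp(\log u/\log\log u)&1/\log j&\nabla_\infty\\
u^\alpha,\ \alpha\in(0,1)&1&\nabla_\infty\\
u\exp(-(\log u)^\kappa)&j^{\kappa-1}&\nabla_K\\
u&j^{-1}&\nabla_1\\
u^\alpha,\ \alpha>1&2^{(1-\alpha)j}&\nabla_0=\{0\}
\end{array}
\]
The possible lower limits in Corollary \ref{cor:fav} are therefore exactly $1/3,1/4,1/5,\ldots$ and $0$.
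\end{remark}

\begin{remark}
Under the regularity assumption of \cite{CM17} we have $w_j\sim g(2^j)/\log_2e\sim\log L(2^{j+1})-\log L(2^j)$. Grouping the indices $j$ by the integer part of $\log L(2^j)$ shows that $\sum_jw_j^k$ and $\sum_nd(e^n)^{k-1}$ converge together. Thus $N$ is given by \eqref{eq:NCM} with the factor $\log n$ deleted. In particular $N=N'$ whenever the lower bound of \cite{CM17} applies, and Theorem \ref{thm:sites} proves the conjecture made there. In boundary cases the deletion matters: if $\log L(u)=\sqrt{\log u}/\log\log u$, then $d(e^n)$ has order $1/(n\log^2n)$, so $N=2$ whereas $N'=3$.
\end{remark}

\begin{remark}
The heuristic behind \eqref{eq:N} is as follows. By time $2^jr_j$ the BTM has explored about $r_j$ sites, and a trap of depth about $2^j$ among them holds some but not all of the mass. There are $k$ such traps with probability of order $w_j^k$, so $N-1$ is the largest number seen at infinitely many scales. If $L$ is slowly varying, the remaining mass is caught by one much deeper trap on each side, which makes $N+1$ sites. If it is not, and $N<\infty$, the remaining mass is spread thinly.

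Such series are familiar from the theory of i.i.d.\ sums. Pruitt \cite{Pruitt87} proved that the series $\sum_j\tilde w_j^k$ determine the lower limit of the ratio of the maximal term to the sum. Related tests govern trimmed sums \cite{KestenMaller92,AaronsonNakada03}, and Coates and Schindler \cite{CoatesSchindler26} have used these to find the limit points of empirical measures of intermittent maps. Our proofs do not rely on these results.
\end{remark}

\subsection{Outline of the proof}
There are four steps.
\begin{enumerate}[leftmargin=1.2cm]
\item We confine the BTM to an interval, in which the mass at each site is bounded by a multiple of its depth. This limits the number of sites that carry mass. For slowly varying $L$ the interval is adapted to the landscape, which avoids any logarithmic loss.
\item We show that any prescribed masses can be produced by traps of \textit{equal} depth, if their positions are chosen correctly. We cannot tune the ratios of the depths instead, since the support of $\sigma_0$ may be very sparse.
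\item We show that if the landscape is close to such an arrangement, then the BTM has nearly the prescribed masses.
\item We combine these facts with estimates on how often the relevant landscapes occur.
\end{enumerate}
Separating the walk from the landscape in this way follows \cite{Muirhead15}, and the use of favourable configurations that recur infinitely often follows \cite{CM17,CM16}.

Section \ref{sec:btm} carries out the four steps, assuming one proposition about the landscape. That proposition is proved in Section \ref{sec:landscape}.

\section{The BTM in a fixed trapping landscape}
\label{sec:btm}

We begin by defining the properties of the landscape that we need. Put $t_j:=2^jr_j$. The definition of $r_j$ gives $1\le r_j\le r_{j+1}\le2r_j$, so $2t_j\le t_{j+1}\le4t_j$, and $r_j\to\infty$ by dominated convergence. For $k\ge1$ and $\eps\in(0,1)$ we consider two events.

\begin{itemize}[leftmargin=0.8cm]
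\item $\cA_j(k,\eps)$: there are integers $a<y_-<0\le y_+<b$ and a set $\Gamma$ of at most $k+1$ sites with
\[
(y_--a)\sigma_{y_-}\ge\frac{t_j}{\eps},\qquad(b-y_+)\sigma_{y_+}\ge\frac{t_j}{\eps},\qquad(b-a)\sum_{z\in(a,b)\setminus\Gamma}\sigma_z\le\eps t_j.
\]
\item $\cB_j(k,\eps)$: both $\sum_{z=1}^{\lceil r_j\rceil}\sigma_z$ and $\sum_{z=1}^{\lceil r_j\rceil}\sigma_{-z}$ are at least $2^{j-1}$, and fewer than $k$ sites with $|z|<4r_j/\eps$ have depth greater than $\eps^22^j$.
\end{itemize}

The remaining events say that the landscape resembles a given measure. A \textit{profile} with $k\ge1$ atoms is a measure on $[0,1]$ of the form
\begin{equation}
\label{eq:profile}
\mu=\beta\,dx+m\sum_{i=1}^k\delta_{x_i},
\end{equation}
where $\beta\ge0$, $m>0$ and $0<x_1<\cdots<x_k<1$. An integer $D$ is \textit{admissible} if the numbers $l_i:=\lceil Dx_i\rceil$ are distinct and lie in $[2,D-1]$; all large $D$ are admissible. Given such a $D$, an integer $n\ge1$ and a depth $u>0$, let $B_{-1},B_0,\ldots,B_{D+2}$ be consecutive blocks of $n$ sites, from left to right, placed so that $\min B_{l_1}=-\lfloor n/2\rfloor$. Call a set of sites $B$ \textit{plain} if
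\[
\sigma_z\le\frac u{D^2}\ \text{ for all }z\in B\qquad\text{and}\qquad\Big|\sum_{z\in B}\sigma_z-\frac{\beta u}{mD}\Big|\le\frac u{D^2}.
\]

\begin{itemize}[leftmargin=0.8cm]
\item $\cC(D,n,u)$: there are sites $z_i\in B_{l_i}$, $1\le i\le k$, with depths in $(u,2^{1/D}u]$, such that $B_l\setminus\{z_1,\ldots,z_k\}$ is plain for $1\le l\le D$.
\item $\cC^*(D,n,u)$, used only when $\beta=0$: the event $\cC(D,n,u)$ holds, and there are sites $z_-\in B_0$ and $z_+\in B_{D+1}$ with depths greater than $D^2u$, such that $B_l\setminus\{z_-,z_+\}$ is plain for $l=-1,0,D+1,D+2$.
\end{itemize}

In this section we take the following proposition for granted.

\begin{proposition}[Properties of the landscape]
\label{prop:landscape}
Let $k\ge1$ and $\eps\in(0,1)$.
\begin{enumerate}[label=(\roman*),leftmargin=1cm]
\item $N=1$ if and only if $\bE\sigma_0<\infty$. If $L$ is slowly varying then $N\ge2$.
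\item If $L$ is slowly varying, then $\bP(\cA_j(k,\eps)^c)$ tends to zero, and it is summable in $j$ if $k\ge N$.
\item If $L$ is not slowly varying and $w_j\to0$, then $\bP(\cB_j(k,\eps)^c)$ tends to zero, and it is summable in $j$ if $k\ge N$.
\item Fix a profile with $k$ atoms and an admissible $D$. If $\beta>0$, assume that $L$ is not slowly varying and that $w_j\to0$. Then there are deterministic $n_j,u_j\to\infty$ and $c>0$ such that the events $\cC_j:=\cC(D,n_j,u_j)$ satisfy $\bP(\cC_j)\ge cw_j^k$ for large $j$. If $k<N$, almost surely infinitely many of them occur. If $\beta=0$ and $L$ is slowly varying, the same holds with $\cC^*$ in place of $\cC$.
\end{enumerate}
\end{proposition}

\subsection{Preliminary properties of the walk and its heat kernel}
Let $\tau_z$ be the hitting time of $z$, and $\tau_{a,b}:=\tau_a\wedge\tau_b$. The first estimates are variants of \cite[Propositions 2.2 and 2.3]{CM17}.

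\begin{proposition}[Escape from traps]
\label{prop:escape}
For integers $a<x<b$ and $y$, and $t>0$,
\[
P^x_\sigma(\tau_b\le t)\le\frac t{2\sum_{x\le z<b}(b-z)\sigma_z},\qquad P^x_\sigma(\tau_a\le t)\le\frac t{2\sum_{a<z\le x}(z-a)\sigma_z},
\]
and $P^x_\sigma(X_t=y)\le\sigma_y/\sigma_x$.
\end{proposition}

\begin{proof}
The function $f(y):=2\sum_{z\ge x}\sigma_z(y-z)^+$ is non-negative and vanishes at $x$, and the generator of the BTM maps it to the indicator of $[x,\infty)$. Dynkin's formula at time $t\wedge\tau_{a',b}$ gives $f(b)P_\sigma^x(\tau_b\le t\wedge\tau_{a'})\le t$ for every $a'<x$. Letting $a'\to-\infty$ proves the first bound, and the second is symmetric. The third follows from reversibility: $\sigma_xP^x_\sigma(X_t=y)=\sigma_yP^y_\sigma(X_t=x)$.
\end{proof}

We also need the transition probabilities to depend continuously on the landscape, viewed as a speed measure. This principle is due to Stone \cite{Stone63} and, for the masses of single sites, to \cite{FIN02}. We prove a version in which atoms are allowed to merge.

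Let $H$ be the Hilbert space of absolutely continuous functions $f$ on $[0,1]$ with $f'\in L^2$ and $f(0)=f(1)=0$, with inner product $\langle f,g\rangle:=\frac12\int f'g'$. The functions $G_x(y):=2(x\wedge y)(1-x\vee y)$ satisfy
\[
\langle G_x,f\rangle=f(x),\qquad\|G_x\|^2\le\tfrac12,\qquad\|G_x-G_y\|^2\le2|x-y|.
\]
A finite measure $\mu$ on $[0,1]$ defines a bounded, non-negative, self-adjoint operator on $H$ by
\[
T_\mu f:=\int f(x)G_x\,\mu(dx),\qquad\text{so that}\qquad\langle T_\mu f,g\rangle=\int fg\,d\mu.
\]
Let $\varphi(s):=s^{-1}e^{-1/s}$ and $\varphi(0):=0$. This function is continuous on $[0,\infty)$, and both $\varphi(s)$ and $s\varphi(s)^2$ are at most $1/2$. Define
\[
h_\mu(x,y):=\langle\varphi(T_\mu)G_x,G_y\rangle.
\]

\begin{proposition}[The heat kernel]
\label{prop:kernel}
We have $|h_\mu|\le1$, and $h_\mu(x,y)$ is jointly continuous in $(\mu,x,y)$, where measures carry the weak topology. Moreover, given integers $a<b$ and $t>0$, put
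\begin{equation}
\label{eq:nu}
\hat z:=\frac{z-a}{b-a}\qquad\text{and}\qquad\nu:=\frac{b-a}t\sum_{a<z<b}\sigma_z\delta_{\hat z}.
\end{equation}
Then for all sites $x,y\in(a,b)$,
\begin{equation}
\label{eq:kernel}
P^x_\sigma(X_t=y,\ t<\tau_{a,b})=\nu(\{\hat y\})\,h_\nu(\hat x,\hat y)\le\frac{(b-a)\sigma_y}t.
\end{equation}
\end{proposition}

\begin{proof}
The bound on $h_\mu$ follows from those on $\varphi$ and $\|G_x\|$. The unit ball of $H$ is uniformly bounded and equicontinuous, so $\mu_n\to\mu$ weakly implies
\[
\|T_{\mu_n}-T_\mu\|=\sup_{\|f\|\le1}\Big|\int f^2\,d\mu_n-\int f^2\,d\mu\Big|\to0.
\]
Approximating $\varphi$ by polynomials gives $\varphi(T_{\mu_n})\to\varphi(T_\mu)$ in norm. Since $x\mapsto G_x$ is continuous, joint continuity follows.

Let $V$ be the span of $\{G_{\hat z}:a<z<b\}$. It is invariant under $T_\nu$, and evaluation at the points $\hat z$ identifies it with the space of all functions on $(a,b)\cap\Z$. In these coordinates $tT_\nu$ has matrix entries
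\[
(b-a)\sigma_yG_{\hat y}(\hat x)=\frac{2(x\wedge y-a)(b-x\vee y)}{b-a}\,\sigma_y.
\]
By the formula for the Green function of simple random walk, this is the expected time spent at $y$ before $\tau_{a,b}$ under $P_\sigma^x$. Hence $T_\nu=(-tQ)^{-1}$ on $V$, where $Q$ generates the BTM killed at $\tau_{a,b}$, and so $e^{tQ}=\varphi(T_\nu)T_\nu$ on $V$. As $T_\nu$ maps the indicator of $y$ to $\nu(\{\hat y\})G_{\hat y}$, we obtain \eqref{eq:kernel}.
\end{proof}

\subsection{Proving the main results}
\label{sec:steps}

\subsubsection*{\textbf{Step 1: Bounding the number of sites that carry mass}}

\begin{proposition}
\label{prop:upper}
Let $t\in[t_j,t_{j+1}]$. On $\cA_j(k,\eps)$ we have
\[
p_1(t)+\cdots+p_{k+1}(t)\ge P_\sigma(X_t\in\Gamma)\ge1-5\eps.
\]
On $\cB_j(k,\eps)$ we have $p_k(t)\le16\eps$.
\end{proposition}

\begin{proof}
Recall that $t\le4t_j$. On $\cA_j(k,\eps)$, Proposition \ref{prop:escape} gives $P_\sigma(\tau_{a,b}\le t)\le4\eps$, and \eqref{eq:kernel} gives $P_\sigma(X_t\notin\Gamma,\ t<\tau_{a,b})\le\eps$.

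On $\cB_j(k,\eps)$ take $b=-a=\lceil r_j\rceil+\lceil r_j/\eps\rceil\le4r_j/\eps$. With $x=0$, both sums in Proposition \ref{prop:escape} are at least $t_j/(2\eps)$, so $P_\sigma(\tau_{a,b}\le t)\le8\eps$. By \eqref{eq:kernel}, $P_\sigma(X_t=z,\ t<\tau_{a,b})\le2b\eps^22^j/t_j\le8\eps$ for all but at most $k-1$ sites $z$.
\end{proof}

\subsubsection*{\textbf{Step 2: Prescribing the masses}}
A \textit{target} is a probability vector $q=(q_-,q_1,\ldots,q_k,q_+)$ with $k\ge1$, positive entries, and $q_1>\cdots>q_k$. We look for a profile that puts mass $q_i$ on its $i$th atom. Topological arguments were used by Ekstr\"om, Hobson, Janson and Tysk \cite{EHJT13} and by Noble \cite{Noble13} to obtain a given law by varying the weights of a speed measure at fixed positions. We adapt this idea to equal weights and variable positions.

\begin{proposition}
\label{prop:inverse}
For every target $q$ and every $\beta\ge0$ there is a profile \eqref{eq:profile} with $q_+\le x_1\le1-q_-$ such that
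\begin{equation}
\label{eq:inverse}
m\,h_\mu(x_1,x_i)=q_i\quad(1\le i\le k)\qquad\text{and}\qquad x_1=q_++\sum_{i=1}^kq_ix_i.
\end{equation}
\end{proposition}

\begin{proof}
We parametrise the positions by their relative gaps, which range over the simplex $\Sigma:=\{g\in[0,1]^k:\sum_ig_i=1\}$. For $g\in\Sigma$ set
\[
y_i:=g_i+\cdots+g_k,\qquad\lambda:=\frac{q_-}{1-\sum_{i=1}^kq_iy_i},\qquad x_i:=1-\lambda y_i,
\]
and $x_{k+1}:=1$. Then $y_1=1$ and $q_-\le\lambda\le q_-/(q_-+q_+)\le1-q_+$, so $q_+\le x_1\le1-q_-$. The definition of $\lambda$ says that $1-x_1=q_-+\sum_iq_i(1-x_i)$, which is the second identity in \eqref{eq:inverse}.

For $m>0$ define $\mu$ by \eqref{eq:profile}, where for now the $x_i$ may coincide or equal $1$. Write $T:=T_\mu$ and $h_i:=h_\mu(x_1,x_i)$. Then $h_{k+1}=0$. Also $h_1>0$, because $\langle TG_{x_1},G_{x_1}\rangle\ge mG_{x_1}(x_1)^2>0$ and $\varphi>0$ on $(0,\infty)$. With $q_{k+1}:=0$, put
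\[
f_i(g,m):=\frac{h_i-h_{i+1}}{h_1},\qquad c_i:=\frac{q_i-q_{i+1}}{q_1}>0,\qquad\Psi(g,m):=\sum_{i=1}^ky_i(mh_i-q_i).
\]
The functions $f_i$ and $\Psi$ are continuous by Proposition \ref{prop:kernel}. We have $\sum_if_i=\sum_ic_i=1$, and $f_i=0$ whenever $g_i=0$.

We next show that $\Psi$ changes sign in $m$, uniformly in $g$. Since $\Psi\le mk-q_1$, it is negative at $m_0:=q_1/(2k)$. For large $m$ we use that, for $f\in H$ and continuous $\psi$,
\begin{equation}
\label{eq:spectral}
m\,|(\psi(T)f)(x_1)|^2\le\int(\psi(T)f)^2\,d\mu=\langle T\psi(T)^2f,f\rangle\le\|f\|^2\sup_{s\ge0}s\psi(s)^2.
\end{equation}
Taking $\psi=\varphi$ and $f=G_y$ gives $|h_\mu(x_1,y)|\le m^{-1/2}$ for all $y$. Now let $\chi:=G_{x_1}/G_{x_1}(x_1)$. It satisfies $0\le\chi\le1$, $\chi(x_i)=y_i$ and $\|\chi\|^2\le1/(2q_-q_+)$, and
\[
(T\varphi(T)\chi)(x_1)=\langle T\chi,\varphi(T)G_{x_1}\rangle=m\sum_{i=1}^ky_ih_i+\beta\int_0^1\chi(y)h_\mu(x_1,y)\,dy.
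\]
Apply \eqref{eq:spectral} to $f=\chi$ and $\psi(s)=1-s\varphi(s)=1-e^{-1/s}$, for which $s\psi(s)^2\le1$. This yields
\[
\Big|1-m\sum_{i=1}^ky_ih_i\Big|\le(\|\chi\|+\beta)\,m^{-1/2}.
\]
As $\sum_iy_iq_i\le1-q_+$, there is an $m_1>m_0$ with $\Psi(g,m_1)>0$ for all $g\in\Sigma$.

Let $S:=\sum_i(c_i-f_i)^+$, and consider the continuous map of $\Sigma\times[m_0,m_1]$ to itself given by
\[
g_i\mapsto\frac{g_i+(c_i-f_i)^+}{1+S},\qquad m\mapsto m_0\vee\big((m-\Psi)\wedge m_1\big);
\]
its first component is the device of Nash \cite{Nash51}. By Brouwer's theorem it has a fixed point. There $\Psi=0$, by the signs of $\Psi$ at $m_0$ and $m_1$, and $Sg_i=(c_i-f_i)^+$ for each $i$. Suppose that $S>0$. Then $f_i<c_i$ when $g_i>0$, and $f_i=0<c_i$ when $g_i=0$, which contradicts $\sum_if_i=\sum_ic_i$. Hence $S=0$, and so $f_i=c_i$ for all $i$. In particular every $g_i$ is positive, and $\mu$ is a profile. Summing the identities $f_i=c_i$ shows that $(h_i)$ is proportional to $(q_i)$, and then $\Psi=0$ gives $mh_i=q_i$.
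\end{proof}

\subsubsection*{\textbf{Step 3: From the profile to the BTM}}
For a target $q$, let $q^\circ:=(q_1,\ldots,q_k,0,\ldots)\in\nabla_k$, and let $q^*\in\Delta_{k+2}$ list all $k+2$ entries of $q$ in non-increasing order.

\begin{proposition}
\label{prop:realise}
Fix a target $q$, a number $\beta\ge0$ and a profile $\mu$ given by Proposition \ref{prop:inverse}. Let $t:=Dnu/m$. The following hold as $D\to\infty$, uniformly in $n$, $u$ and the landscape.
\begin{enumerate}[label=(\roman*),leftmargin=1cm]
\item On $\cC(D,n,u)$ we have $\|\mathbf p(t)-q^\circ\|_\infty\le\rho+o(1)$, where, with $1/0=\infty$,
\[
\rho=\rho(q,\beta):=\min\big\{q_-+q_+,\ \beta^{-1}(q_-^{-2}+q_+^{-2})\big\}.
\]
\item If $\beta=0$, then on $\cC^*(D,n,u)$ we have $\|\mathbf p(t)-q^*\|_\infty=o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to argue along an arbitrary sequence of parameters and landscapes with $D\to\infty$. In (i) take $a:=\max B_0$ and $b:=\min B_{D+1}$; in (ii) take $a:=z_-$ and $b:=z_+$. Write $\tau:=\tau_{a,b}$ and use the notation \eqref{eq:nu}.

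In both cases $Dn<b-a<(D+2)n$. So a site $z\in B_l\cap(a,b)$ has
\[
\hat z=l/D+O(1/D)\qquad\text{and}\qquad\nu(\{\hat z\})=(1+O(1/D))\,m\sigma_z/u.
\]
Thus $\hat0\to x_1$, $\hat z_i\to x_i$ and $\nu(\{\hat z_i\})\to m$. Every other atom of $\nu$ has mass $O(D^{-2})$. These other atoms contribute $\beta/D+O(D^{-2})$ from each of $B_1,\ldots,B_D$, and $O(D^{-2})$ from $B_0\cup B_{D+1}$. Hence $\nu\to\mu$ weakly, and Proposition \ref{prop:kernel} and \eqref{eq:inverse} give
\begin{equation}
\label{eq:killed}
P_\sigma(X_t=z_i,\ t<\tau)\to q_i\qquad\text{and}\qquad\sup_{z\notin\{z_1,\ldots,z_k\}}P_\sigma(X_t=z,\ t<\tau)\to0.
\end{equation}

Ranking does not increase distances in the supremum norm, so for (i) it remains to show that $\limsup P_\sigma(\tau\le t)\le\rho$. The bound $q_-+q_+$ follows from \eqref{eq:killed}. If $\beta>0$, Proposition \ref{prop:escape} gives
\[
P_\sigma(\tau_b\le t)\le\Big(2\int_{[\hat0,1]}(1-y)\,\nu(dy)\Big)^{-1}\le\frac{1+o(1)}{\beta(1-x_1)^2}\le\frac{1+o(1)}{\beta q_-^2}.
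\]
In the same way $P_\sigma(\tau_a\le t)\le(1+o(1))/(\beta q_+^2)$. This proves (i).

In (ii) the atoms of $\nu$ other than the $\hat z_i$ have total mass $O(1/D)$. So by \eqref{eq:kernel}, $P_\sigma(X_t\notin\{z_1,\ldots,z_k\},\ t<\tau)\to0$, and therefore $P_\sigma(\tau\le t)\to q_-+q_+$. Since $X$ stopped at $\tau$ is a bounded martingale,
\[
\hat0=P_\sigma(\tau=\tau_b\le t)+\sum_{a<z<b}\hat z\,P_\sigma(X_t=z,\ t<\tau).
\]
By \eqref{eq:inverse} and \eqref{eq:killed} it follows that $P_\sigma(\tau=\tau_b\le t)\to q_+$, and hence $P_\sigma(\tau=\tau_a\le t)\to q_-$.

The sites $z$ with $0<|z-z_+|<n$ lie in three plain sets, so their total depth is at most $3u/D^2$; likewise for $z_-$. Proposition \ref{prop:escape} therefore gives, for all $s\le t$,
\[
P_\sigma^{z_\pm}(X_s\ne z_\pm)\le\frac t{n\sigma_{z_\pm}}+\frac{3u}{D^2\sigma_{z_\pm}}\le\frac1{mD}+\frac3{D^4}.
\]
By the strong Markov property at $\tau$, $\liminf P_\sigma(X_t=z_\pm)\ge q_\pm$. Also $\liminf P_\sigma(X_t=z_i)\ge q_i$ by \eqref{eq:killed}. These lower bounds sum to one, which proves (ii).
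\end{proof}

\subsubsection*{\textbf{Step 4: Completion of the proofs}}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
We first show that $\cL$ is contained in the stated set. Only $N<\infty$ needs an argument, and then $w_j\to0$. Apply Proposition \ref{prop:landscape}(ii) or (iii) with $k=N$ and each rational $\eps$, followed by the Borel--Cantelli lemma and Proposition \ref{prop:upper}. Almost surely, $p_1(t)+\cdots+p_{N+1}(t)\to1$ if $L$ is slowly varying, and $p_N(t)\to0$ if it is not.

For the reverse inclusion, fix a target with $k<N$ and a value of $\beta$ allowed in Proposition \ref{prop:landscape}(iv), and take the profile from Proposition \ref{prop:inverse}. Almost surely, for each admissible $D$ there is a $j$ such that $\cC_j$ occurs and $Dn_ju_j/m\ge D$. Let $D\to\infty$. By Proposition \ref{prop:realise}(i) and compactness, $\cL$ contains a point within distance $\rho(q,\beta)$ of $q^\circ$. If $L$ is slowly varying, the same argument with $\beta=0$ and $\cC^*$ shows that $q^*\in\cL$. Almost surely these conclusions hold simultaneously for all such rational $q$ and $\beta$. We now use that $\cL$ is closed and non-empty.

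Suppose that $N<\infty$ and $L$ is slowly varying. Take $k=N-1\ge1$. The points $q^*$ are dense in $\Delta_{N+1}$, so $\Delta_{N+1}\subseteq\cL$.

Suppose that $N<\infty$ and $L$ is not slowly varying. If $N=1$ then $\nabla_0$ is a single point and we are done. Otherwise take $k=N-1$ and let $\beta\to\infty$ to get $q^\circ\in\cL$. These points are dense in $\nabla_{N-1}$.

Suppose that $N=\infty$, and let $p\in\nabla_\infty$ and $\eps>0$. Keep the entries of $p$ that exceed $\eps$, and split the rest of the unit mass into finitely many pieces of size at most $\eps$. This gives a finitely supported probability vector within $\eps$ of $p$. Perturbing it, we find a rational target with $q_-+q_+\le\eps$ and $\|q^\circ-p\|_\infty\le2\eps$. Taking $\beta=0$ shows that $p$ is within $3\eps$ of $\cL$. Hence $p\in\cL$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fav} and Theorem \ref{thm:sites}]
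By compactness, the lower and upper limits of $p_1(t)$ are the minimum and maximum of the first coordinate on $\cL$. The corollary thus follows from Theorem \ref{thm:limit} and Proposition \ref{prop:landscape}(i). If $\cL=\Delta_{N+1}$, let $\Gamma_t$ consist of the $N+1$ most favoured sites, with ties broken by position; then $P_\sigma(X_t\in\Gamma_t)\to1$. The other claims of Theorem \ref{thm:sites} follow from the corollary and the bound $P_\sigma(X_t\in\Gamma_t)\le|\Gamma_t|\,p_1(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prob}]
That (i) implies (ii) is the theorem of \cite{Muirhead15}; it also follows from Propositions \ref{prop:landscape}(ii) and \ref{prop:upper} with $k=1$. Clearly (ii) implies (iii). If (iii) holds with $|\Gamma_t|\le K$, then
\begin{equation}
\label{eq:contra}
\bP\big(p_1(t)\le1/(2K)\big)\to0.
\end{equation}
Suppose that $L$ is not slowly varying. If $w_j\to0$, then Propositions \ref{prop:landscape}(iii) and \ref{prop:upper} with $k=1$ and $\eps=1/(32K)$ contradict \eqref{eq:contra}. Otherwise take $\beta=0$ and a target with $q_1+q_-+q_+<1/(2K)$. By Proposition \ref{prop:realise}(i) we can fix $D$ so large that $p_1(Dn_ju_j/m)\le1/(2K)$ on $\cC_j$. These times are deterministic and tend to infinity, and $\limsup_j\bP(\cC_j)\ge c\limsup_jw_j^k>0$. This again contradicts \eqref{eq:contra}.
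\end{proof}

\section{The trapping landscape}
\label{sec:landscape}

We now prove Proposition \ref{prop:landscape}, and then adapt the argument to the half-line. The constants $c,C>0$ may change from line to line, but never depend on $j$.

\subsection{Comparing the scales}
We use three auxiliary sequences:
\[
\theta_j:=r_j\bP(\sigma_0>2^j),\qquad\gamma_j:=r_j\bE\Big[\frac{\sigma_0}{2^j}\wedge\frac{2^j}{\sigma_0}\Big],\qquad v_j:=r_j\bE\Big[\Big(\frac{\sigma_0}{2^j}\wedge1\Big)^2\Big].
\]
Note that $w_j\le\theta_j\le1$. With $A_j:=\bE[\sigma_0\wedge2^j]$ we have
\begin{equation}
\label{eq:A}
A_{j+1}\le A_j+2^j\bP(\sigma_0>2^j)=(1+\theta_j)A_j,
\end{equation}
and therefore
\begin{equation}
\label{eq:rec}
\theta_{j+1}=2(\theta_j-w_j)\frac{A_j}{A_{j+1}}\ge\frac{2\theta_j}{1+\theta_j}-2w_j.
\end{equation}

\begin{lemma}[Dichotomy]
\label{lem:dich}
If $L$ is slowly varying, then $\theta_j\to1$ and $w_j\to0$. If $L$ is not slowly varying and $w_j\to0$, then $\theta_j\to0$.
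\end{lemma}

\begin{proof}
If $L$ is slowly varying, Karamata's theorem \cite[Proposition 1.5.8]{BGT87} gives $\int_0^uds/L(s)\sim u/L(u)$. So $\theta_j\to1$, and $w_j=\theta_j\tilde w_j\to0$.

Now suppose that $w_j\to0$ and $\limsup_j\theta_j>0$. Fix $\eps\in(0,1/2)$ below this upper limit. The function $2x/(1+x)$ is increasing, and exceeds $x$ by at least $\eps/4$ on $[\eps,1-\eps]$. So for large $j$, \eqref{eq:rec} shows that $\theta_j\ge\eps$ implies $\theta_{j+1}\ge\min\{\theta_j,1-\eps\}+\eps/8$. Hence $\theta_j\ge1-\eps$ eventually, and so $\theta_j\to1$. Then $L$ is finite and $\tilde w_j=w_j/\theta_j\to0$. Since $L$ is monotone, it is slowly varying.
\end{proof}

\begin{lemma}[Summability]
\label{lem:sum}
If $L$ is slowly varying, then $\gamma_j\to0$, and $\sum_j\gamma_j^k<\infty$ for $k\ge N$. If $L$ is not slowly varying and $w_j\to0$, then $v_j\to0$, and $\sum_j(\theta_j^k+v_j^k)<\infty$ for $k\ge N$.
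\end{lemma}

\begin{proof}
Convolution with a summable sequence preserves both convergence to zero and membership of $\ell^k$. We bound each sequence by such a convolution.

In the first case $r_j\sim L(2^j)$, so $r_{j+1}/r_j\to1$ and $r_j\le C2^{|i-j|/2}r_i$ for all $i,j\ge0$. Splitting the expectation over dyadic intervals,
\[
\gamma_j\le r_j2^{-j}+\sum_{i\ge0}2^{1-|i-j|}\frac{r_j}{r_i}w_i\le C2^{-j/2}+C\sum_{i\ge0}2^{-|i-j|/2}w_i.
\]

In the second case $\theta_j\le1/3$ for large $j$, and then \eqref{eq:rec} gives $\theta_j\le\frac23\theta_{j+1}+\frac43w_j$. By iteration, $\theta_j\le\frac43\sum_{i\ge0}(2/3)^iw_{j+i}$ for large $j$. Finally,
\[
\bE[(\sigma_0\wedge2^j)^2]\le A_0+3\sum_{0\le i<j}4^i\,\bP(\sigma_0>2^i)=A_0+3\sum_{0\le i<j}2^i\theta_iA_i.
\]
Dividing by $2^jA_j$ gives $v_j\le2^{-j}+3\sum_{0\le i<j}2^{i-j}\theta_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:landscape}(i)]
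We have $\sum_jw_j\le\bE\sigma_0/A_0$, so a finite mean implies $N=1$. If $L$ is slowly varying, then $\prod_j(1-\tilde w_j)=0$ with every factor positive. Hence $\sum_j\tilde w_j=\infty$ and $N\ge2$. Consequently, if $N=1$ then $L$ is not slowly varying, and $\sum_j\theta_j<\infty$ by Lemma \ref{lem:sum}. By \eqref{eq:A} the sequence $A_j$ is then bounded, so $\bE\sigma_0<\infty$.
\end{proof}

\subsection{Few traps are relevant at each scale}
By Lemma \ref{lem:sum}, the next two propositions imply parts (ii) and (iii) of Proposition \ref{prop:landscape}.

\begin{proposition}
\label{prop:A}
Let $L$ be slowly varying and $k\ge1$. There are $C$ and $j_0$ such that, for all $j\ge j_0$ and $\eps\in(0,1)$,
\[
\bP(\cA_j(k,\eps)^c)\le C(\gamma_j/\eps)^k.
\]
\end{proposition}

\begin{proof}
Write $\eta:=\gamma_j/\eps$ and $\pi:=\bP(\sigma_0>2^j)$. By Lemma \ref{lem:dich} we may choose $j_0$ so that $1/(2r_j)\le\pi\le1/2$ for $j\ge j_0$. Call a site \textit{deep} if its depth exceeds $2^j$, and \textit{shallow} otherwise. List the deep sites as
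\[
\cdots<Z_{-2}<Z_{-1}<0\le Z_1<Z_2<\cdots,
\]
and for $i\ge1$ define the outward gaps $Y_i:=Z_{i+1}-Z_i$ and $Y_{-i}:=Z_{-i}-Z_{-i-1}$. These gaps, together with $Z_1+1$ and $-Z_{-1}$, are i.i.d.\ geometric variables on $\{1,2,\ldots\}$ with parameter $\pi$. They are independent of the depths $\sigma_{Z_i}$, which are i.i.d.\ copies of $\sigma_0$ conditioned to exceed $2^j$. Let $\mathcal G$ be the $\sigma$-algebra generated by the positions and depths of the deep sites. Given $\mathcal G$, the shallow depths are i.i.d.\ with mean
\begin{equation}
\label{eq:shallow}
\bE[\sigma_0\mid\sigma_0\le2^j]\le2^{j+1}\gamma_j/r_j.
\end{equation}

\textit{The interval.} Call $Z_i$ \textit{leaky} if $Y_i\sigma_{Z_i}<t_j/\eps$. These events are independent and have a common probability less than one. Since $\bP(Y_i<y)\le\pi y$,
\begin{equation}
\label{eq:leaky}
\bP(Z_i\text{ is leaky})\le\frac{t_j}\eps\,\bE[\sigma_0^{-1};\,\sigma_0>2^j]\le\eta.
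\end{equation}
Let $i_+,i_-\ge1$ be minimal such that $y_+:=Z_{i_+}$ and $y_-:=Z_{-i_-}$ are not leaky, and put
\[
a:=Z_{-i_--1},\qquad b:=Z_{i_++1},\qquad R:=b-a.
\]
The first two conditions of $\cA_j(k,\eps)$ hold by construction. The interval $(a,b)$ contains $i_++i_-$ deep sites, all but two of them leaky. If $i_++i_-\ge k+2$, then for some $0\le i\le k$ the first $i$ deep sites on the right and the first $k-i$ on the left are leaky. Hence
\begin{equation}
\label{eq:manydeep}
\bP(i_++i_-\ge k+2)\le(k+1)\eta^k.
\end{equation}

\textit{The shallow sites.} Fix $d_+,d_-\ge1$ with $d_++d_-\le k+1$, and work on the event $F:=\{i_+=d_+,\ i_-=d_-\}\in\mathcal G$. Let $s:=k+2-d_+-d_-$, so that $1\le s\le k$. Let $\Gamma$ consist of the deep sites of $(a,b)$ and its $s-1$ deepest shallow sites (or all of them, if there are fewer). Then $|\Gamma|\le k+1$. Put $S:=\sum_{z\in(a,b)\setminus\Gamma}\sigma_z$.

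After removing any $s-1$ or fewer of the shallow sites of $(a,b)$, the rest have total depth at least $S$. Summing over one index at a time, we get
\[
S^s\le\sum\sigma_{z_1}\cdots\sigma_{z_s},
\]
where the sum runs over ordered $s$-tuples of distinct shallow sites of $(a,b)$. By \eqref{eq:shallow}, $\bE[S^s\mid\mathcal G]\le(R\,2^{j+1}\gamma_j/r_j)^s$ on $F$. Markov's inequality now gives
\begin{equation}
\label{eq:markov}
\bP(F,\ RS>\eps t_j)\le(2\eta)^s\,\bE[(R/r_j)^{2s};\,F].
\end{equation}

\textit{The length of the interval.} On $F$, the length $R$ is less than the sum of the geometric variables $Z_1+1$, $-Z_{-1}$, $Y_1,\ldots,Y_{d_+}$ and $Y_{-1},\ldots,Y_{-d_-}$. So $(R/r_j)^{2s}$ is at most the product of $(1+Y/r_j)^{2k}$ as $Y$ runs over these variables. Each factor has mean at most $C$, because $\pi\ge1/(2r_j)$. Given $\sigma_{Z_i}$, the factor $(1+Y_i/r_j)^{2k}$ increases with $Y_i$, while the indicator that $Z_i$ is leaky decreases. The two are thus negatively correlated, and \eqref{eq:leaky} gives
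\[
\bE[(1+Y_i/r_j)^{2k};\,Z_i\text{ is leaky}]\le C\eta.
\]
The event $F$ requires $d_++d_--2=k-s$ specified deep sites to be leaky. By independence, the expectation in \eqref{eq:markov} is at most $C\eta^{k-s}$. So $\bP(F,\ RS>\eps t_j)\le C\eta^k$. Summing over $d_\pm$ and adding \eqref{eq:manydeep} completes the proof.
\end{proof}

\begin{remark}
The proof provides an explicit localisation set for Theorem \ref{thm:sites}. Choose $\eps_j\to0$ so slowly that $\sum_j(\gamma_j/\eps_j)^N<\infty$. For $t\in[t_j,t_{j+1})$, take the $N+1$ deepest traps of the interval $(a,b)$ constructed with $\eps=\eps_j$.
\end{remark}

\begin{proposition}
\label{prop:B}
For every trap distribution, $k\ge1$ and $\eps\in(0,1)$, there is a $C$ such that $\bP(\cB_j(k,\eps)^c)\le Cv_j^k$ for all $j$.
\end{proposition}

\begin{proof}
The variables $\xi_z:=(\sigma_z/2^j)\wedge1$ have mean $1/r_j$ and second moment $v_j/r_j$. Use $e^{-x}\le1-x+x^2/2$ for $x\ge0$, and $r_j\le\lceil r_j\rceil\le2r_j$. With $\lambda:=1/(4v_j)$, the exponential Markov inequality gives
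\[
\bP\Big(\sum_{z=1}^{\lceil r_j\rceil}\xi_z<\frac12\Big)\le e^{\lambda/2-\lambda+\lambda^2v_j}=e^{-1/(16v_j)}\le k!\,(16v_j)^k.
\]
The same bound holds to the left of the origin. There are at most $9r_j/\eps$ sites with $|z|<4r_j/\eps$, and each has $\xi_z>\eps^2$ with probability at most $v_j/(r_j\eps^4)$. The probability that at least $k$ of them do is at most $(9v_j/\eps^5)^k$.
\end{proof}

\subsection{Every profile recurs}

\begin{proof}[Proof of Proposition \ref{prop:landscape}(iv)]
Here constants may depend on the profile and on $D$. Split $(2^j,2^{j+1}]$ into $D$ intervals of the form $(u,2^{1/D}u]$, and let $u_j$ be the left endpoint of a most likely one. Then
\begin{equation}
\label{eq:pigeon}
\bP(u_j<\sigma_0\le2^{1/D}u_j)\ge\frac{w_j}{Dr_j}.
\end{equation}
Define
\[
n_j:=\Big\lfloor\frac{r_j}{2D^2}\Big\rfloor\ \text{ if }\beta=0,\qquad n_j:=\Big\lfloor\frac{\beta u_jr_j}{mD2^j}\Big\rfloor\ \text{ if }\beta>0.
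\]
In both cases $cr_j\le n_j\le Cr_j$ for large $j$, and we consider only such $j$.

We claim that, for large $j$, a fixed set $B$ of $n_j$ or $n_j-1$ sites is plain with probability at least $1/2$. Let $\xi_z:=(\sigma_z/2^j)\wedge1$ as before. If $\beta=0$, Markov's inequality gives $\sum_{z\in B}\xi_z\le D^{-2}$ with probability at least $1/2$. On this event no depth in $B$ is truncated, and $B$ is plain. If $\beta>0$, then $v_j\to0$ by Lemma \ref{lem:sum}, so
\[
\bP\Big(\max_{z\in B}\xi_z>D^{-2}\Big)\le\frac{D^4n_jv_j}{r_j}\to0.
\]
Moreover $\sum_{z\in B}\xi_z$ has mean $\beta u_j/(mD2^j)+O(1/r_j)$ and variance at most $n_jv_j/r_j\to0$. Chebyshev's inequality proves the claim.

Consider the event that a given block consists of one site with depth in $(u_j,2^{1/D}u_j]$ and a plain remainder. Different choices of that site give disjoint events. So by \eqref{eq:pigeon} and the claim, the probability is at least $n_jw_j/(2Dr_j)\ge cw_j$. Similarly, if $L$ is slowly varying, a block consists of one site deeper than $D^2u_j$ and a plain remainder with probability at least $n_j/(2L(D^2u_j))\ge c$, since $L(D^2u_j)\sim r_j$. The blocks are independent, and so
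\[
\bP(\cC_j)\ge cw_j^k\quad\text{for large }j.
\]
Here and below, $\cC_j$ may also stand for $\cC^*(D,n_j,u_j)$ when $\beta=0$ and $L$ is slowly varying.

On $\cC_j$, each of $k$ given blocks contains a site with depth in $(2^j,2^{j+1}]$. These ranges of depth are disjoint for different $j$, so for $i\ne j$ the event $\cC_i\cap\cC_j$ involves $2k$ distinct sites. A union bound over their positions gives
\[
\bP(\cC_i\cap\cC_j)\le\Big(\frac{n_iw_i}{r_i}\Big)^k\Big(\frac{n_jw_j}{r_j}\Big)^k\le C\,\bP(\cC_i)\bP(\cC_j).
\]
If $k<N$ then $\sum_j\bP(\cC_j)=\infty$, and the Kochen--Stone lemma \cite{KochenStone64} yields
\[
\bP(\cC_j\text{ infinitely often})\ge\limsup_{J\to\infty}\frac{\big(\sum_{j\le J}\bP(\cC_j)\big)^2}{\sum_{i,j\le J}\bP(\cC_i\cap\cC_j)}>0.
\]
Finally, $\cC_j$ is unchanged when the depths within the block $B_{l_1}$ are permuted, and this block contains any given finite set of sites once $j$ is large. The event that $\cC_j$ occurs infinitely often is therefore invariant under finite permutations of the landscape. By the Hewitt--Savage zero--one law it has probability one.
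\end{proof}

\subsection{The half-line}

\begin{proof}[Proof of Theorem \ref{thm:half}]
We repeat the argument with the left exit removed, and list the changes.

\textit{The walk.} Proposition \ref{prop:escape} remains valid for sites of the half-line. Indeed, the function $f$ in its proof has $f(-1)=f(0)$, so suppressing the jump to $-1$ does not change the action of the generator on $f$. In the definition of $H$ drop the condition $f(0)=0$. Then $G_x(y)=2(1-x\vee y)$ and $\|G_x\|^2\le2$, which still gives $|h_\mu|\le1$. The expected time spent at $y$ before $\tau_b$, starting from $x$, is now $2\sigma_y(b-x\vee y)$. So Proposition \ref{prop:kernel} holds with $a=0$, and with $[0,b)$ and $\tau_b$ in place of $(a,b)$ and $\tau_{a,b}$. We make these replacements for all intervals around the origin.

\textit{The upper bound.} In $\cA_j(k,\eps)$ omit $y_-$ and require $|\Gamma|\le k$. In the proof of Proposition \ref{prop:A} only the deep sites $Z_1,Z_2,\ldots$ remain, and $\bP(i_+\ge k+1)\le\eta^k$. On $\{i_+=d_+\}$ with $d_+\le k$, take $s=k+1-d_+$. There are again $k-s$ leaky sites, so the same estimate results. In $\cB_j(k,\eps)$ omit the negative sites. Proposition \ref{prop:upper} then holds with $p_1(t)+\cdots+p_k(t)$ on the left of its first bound.

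\textit{The profiles.} Targets have no entry $q_-$, and profiles have $x_1=0$. In the proof of Proposition \ref{prop:inverse} take $\lambda=1$, so that $\chi(y)=1-y$ and $\|\chi\|^2=1/2$. The rest of that proof is unchanged and gives the first identity in \eqref{eq:inverse}. The second identity is not needed.

\textit{The lower bound.} Set $l_1=1$ and $B_1=\{0,\ldots,n-1\}$, and omit $B_{-1}$, $B_0$ and $z_-$. Proposition \ref{prop:realise} holds with $\rho=\min\{q_+,1/\beta\}$ and $q^*\in\Delta_{k+1}$. In its part (ii) there is only one exit, so $P_\sigma(\tau_b\le t)\to1-\sum_iq_i=q_+$ without the martingale identity. The proof of Proposition \ref{prop:landscape}(iv) applies as written.

The proof of Theorem \ref{thm:limit} now gives $\cL=\Delta_N$ in its first case, and the same sets as before in the other two.
\end{proof}

\end{document}
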